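\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\B}{\mathbf B}
\newcommand{\ra}{\rightarrow}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Fridman's invariant on pseudoconvex domains]{Fridman's invariant on pseudoconvex domains and a Harnack inequality for analytic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this article is to give a short proof of the theorem of Mittal and Verma on the boundary behaviour of Fridman's invariant on strongly pseudoconvex domains, pseudoconvex domains of finite type in $\C^2$ and convex domains of finite type in $\C^n$. First we show that the invariant passes to the limit under scaling whenever the scaled analytic discs are locally bounded. Second we prove this boundedness directly. In $\C^2$ it follows from a Harnack inequality for a single polynomial mapping. The strongly pseudoconvex case rests on one $\ov\pa$-correction of the Cayley transform, which also yields the uniform H\"older estimate of the same authors for isometries.
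\end{abstract}

\maketitle

\section{Introduction}

\no Let $X \subset \C^n$ be a domain and let $B_X(p,R)$ be the Kobayashi ball of radius $R$ about $p \in X$. Write $r_X(p)$ for the supremum of those $R \ge 0$ for which $B_X(p,R) \subset f(\B^n)$ for some imbedding $f : \B^n \ra X$, i.e., some injective holomorphic mapping of the unit ball. The biholomorphic invariant
\[
h_X(p) = 1/r_X(p)
\]
is due to B. Fridman, and it has an evident analogue for Carath\'eodory balls. It was shown in \cite{Fr} that a hyperbolic $X$ on which $h_X$ has a zero is equivalent to $\B^n$, and that $h_D$ tends to zero at the boundary of a $C^3$-smooth strongly pseudoconvex domain $D$. Mittal and Verma used scaling to find the boundary limits on three classes of domains. Their main result, theorem 1.1 of \cite{MV}, is the following.

\begin{thm}\label{main}
Let $D \subset \C^n$ be a bounded domain and suppose that the points $p^j \in D$ tend to $p^0 \in \pa D$.
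\begin{enumerate}
\item[(i)] If $D$ is strongly pseudoconvex with $C^2$ boundary, then $h_D(p^j) \ra 0$, both for the Kobayashi and for the Carath\'eodory distance.

\item[(ii)] If $D \subset \C^2$ is $C^\infty$-smooth and pseudoconvex of finite type, the type at $p^0$ being $2m$, then $h_D(p^j) \ra h_{D_\infty}((0,-1))$, where
\[
D_\infty = \{ z \in \C^2 : 2 \Re z_2 + P(z_1) < 0 \}
\]
and $P \not\equiv 0$ is a subharmonic polynomial with no harmonic terms and $\deg P \le 2m$.

\item[(iii)] If $D$ is $C^\infty$-smooth and convex of finite type, the type at $p^0$ being $2m$, then $h_D(p^j) \ra h_{D_\infty}(({}'0,-1))$, where
\[
D_\infty = \{ z \in \C^n : 2 \Re z_n + Q({}'z) < 0 \}
\]
and $Q$ is a non-degenerate convex polynomial with $\deg Q \le 2m$.
\end{enumerate}
In {\rm (ii)} and {\rm (iii)}, $h$ refers to the Kobayashi distance, $D_\infty$ is the limit of the domains obtained by scaling $D$ at $p^j$, and $j$ runs through any subsequence along which these domains converge. Every subsequence contains one of this kind.
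\end{thm}

\no The passage to a subsequence is implicit in \cite{MV} and cannot be avoided, see remark \ref{egg}. In (iii) the two distances agree by Lempert's theorem \cite{Le}, which plays no other role here.

\medskip

The proof in \cite{MV} establishes, in each case separately, the convergence of the infinitesimal metrics, of the distances and of the balls. It draws on Lempert's geodesics, localisation theorems for both distances and the completeness of the models. In (ii) it also needs the normality theorem of Berteloot--C{\oe}ur\'e \cite{BC}, the engulfing properties of Catlin's bidiscs \cite{Ca} and Herbort's estimates for the distance \cite{He}. The same scheme was carried over to Levi corank one domains in \cite{BMV}. Other routes to parts of the theorem have appeared since. Nikolov and Verma \cite{NV} compared $h_D$ with the squeezing function. This reduces (i) to a theorem of Deng--Guan--Zhang \cite{DGZ}, which in turn rests on the exposing theorem of Diederich--Forn{\ae}ss--Wold \cite{DFW}. Normality and the convergence of distances for general sequences of convex domains can be found in Zimmer \cite{Zi}. Closest to the present work, Berteloot \cite{Be1, Be2} derived the normality theorem in $\C^2$ from the absence of entire curves in the models. The simpler of his proofs \cite{Be2} combines a generalised Zalcman lemma with the engulfing properties, applied along chains of bidiscs with varying centres.

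\medskip

Two observations make a shorter proof possible. The first is that the convergence of distances and the completeness of the model can be dispensed with. If a Kobayashi ball lies in an imbedded copy of $\B^n$, then every smaller concentric ball is automatically relatively compact. As a result, local bounds for analytic discs are all that is needed (proposition \ref{stab}). The second is that in $\C^2$ these bounds can be proved without ever moving the centre of the coordinates. All the concentric bidiscs at a boundary point are described by one polynomial mapping $H_j$, and we show in lemma \ref{harnack} that $|H_j|$ obeys a Harnack inequality on analytic discs, uniformly in $j$. Berteloot's idea of producing an entire curve is retained, but bidiscs with different centres are never compared and no renormalisation lemma is required.

\medskip

Parts (i), (ii) and (iii) are proved in sections 4, 5 and 6, the construction of the models included. Apart from textbook material, only the three classical facts recalled in section 2 are assumed. The mapping built for (i) also gives the other theorem stated in the introduction of \cite{MV}. This is done in section 7, which is not needed for theorem \ref{main}.

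\begin{thm}\label{iso}
For $i = 1,2$ let $D_i \subset \C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary, and let $D_i^k \ra D_i$ in the $C^2$ topology. Let $f^k : D_1^k \ra D_2^k$ be $C^1$-isometries of the Kobayashi metric, and assume that $f^{k_j}(p^1) \ra p^2 \in D_2$ for some $p^1 \in D_1$ and some subsequence. Then there is a constant $C$ such that
\[
|f^{k_j}(p) - f^{k_j}(q)| \le C |p-q|^{1/2}
\]
for all large $j$ and all $p, q \in D_1^{k_j}$.
\end{thm}

\section{Notation and Conventions}

\no Points of $\C^n$ are written $z = ({}'z, z_n)$, and $e = ({}'0,1)$. The unit disc is $\Delta$, and $B(p,r)$ is a Euclidean ball. A \emph{disc} in $X$ is a holomorphic mapping $\phi : \Delta \ra X$, and $\phi(0)$ is its centre. The infinitesimal Kobayashi metric is
\[
F_X(p,v) = \inf \{ 1/\alpha : \alpha > 0, \ \phi \mbox{ a disc in } X, \ \phi(0) = p, \ \phi'(0) = \alpha v \}.
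\]
The Carath\'eodory and Kobayashi distances are $c_X \le d_X$, normalised so that $c_{\B^n}(0,z) = d_{\B^n}(0,z) = \artanh |z|$. The following facts will be used.

\begin{enumerate}
\item[(A)] (Royden \cite{Ro}) The distance $d_X$, defined by chains of discs, equals the infimum of the $F_X$-lengths of piecewise $C^1$ paths. In particular Kobayashi balls are connected.

\item[(B)] (Hurwitz) A locally uniform limit of imbeddings $\B^n \ra \C^n$ is an imbedding unless its Jacobian vanishes identically.

\item[(C)] (H\"ormander \cite[theorem 4.4.2]{Ho}) If $G$ is a bounded pseudoconvex domain and $\alpha$ is a smooth $\ov\pa$-closed $(0,1)$-form in $L^2(G)$, then $\ov\pa u = \alpha$ has a smooth solution with $\|u\|_{L^2} \le C_G \|\alpha\|_{L^2}$. By the interior estimate for $\ov\pa$, it satisfies $\sup_K |u| \le C_{K,G} \sup_G |\alpha|$ for each compact $K \subset G$.
\end{enumerate}

\no The type is D'Angelo's $1$-type. When it equals $2m$ at $p^0$, we use only that a defining function vanishes to order at most $2m$ at $p^0$ along each nonsingular complex curve through $p^0$. A convex polynomial $Q \ge 0$ with $Q(0) = 0$ is \emph{non-degenerate} if its zero set, which is a real subspace, contains no complex line.

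\medskip

\no Let $\Om = \{\sigma < 0\}$ be a domain, where $\sigma$ is continuous and plurisubharmonic on $\C^n$. We write $D^j \ra \Om$ if each compact subset of $\{\sigma < 0\}$ lies in $D^j$, and each compact subset of $\{\sigma > 0\}$ misses $D^j$, for all large $j$. This holds if the domains $D^j$ have defining functions, on open sets exhausting $\C^n$, that tend to $\sigma$ locally uniformly.

\section{A stability property of Fridman's invariant}

\no Both (ii) and (iii) of theorem \ref{main} will be deduced from the following:

\begin{prop}\label{stab}
Suppose that $D^j \ra \Om$ and that
\begin{enumerate}
\item[(N)] for each compact $K \subset \Om$ and each $t \in (0,1)$ there is an $M$ such that, for large $j$, all discs in $D^j$ centred in $K$ are bounded by $M$ on $t\Delta$.
\end{enumerate}
Then $h_{D^j}(q^j) \ra h_\Om(q)$ whenever $q^j \ra q \in \Om$.
\end{prop}

\no Step I below is the argument with inverse mappings from \cite{Fr} and \cite{MV}. Step II uses Royden's way of localising the metric \cite{Ro}, a form of which also appears in \cite{MV}.

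\begin{proof}
Translating $D^j$ by $q - q^j$ preserves the hypotheses, so let $q^j = q$. Consider holomorphic mappings $f^j : \B^k \ra D^j$ with $f^j(0)$ in a compact set $K \subset \Om$. By (N), applied on the complex lines through $0$, every subsequence has a further subsequence that converges to some $f$. Then $\sigma \circ f \le 0$ and $\sigma(f(0)) < 0$, so $f(\B^k) \subset \Om$ by the maximum principle. It follows that, for fixed $t < 1$ and large $j$, every disc in $D^j$ centred in $K$ maps $t\Delta$ into $\Om$. Hence
\begin{equation}\label{metric}
t F_\Om \le F_{D^j} \quad \mbox{on } K \times \C^n \mbox{ for all large } j.
\end{equation}

\no \textbf{Step I:} $\limsup r_{D^j}(q) \le r_\Om(q)$. Let $0 < R < \limsup r_{D^j}(q)$. Along a subsequence there are imbeddings $f^j : \B^n \ra D^j$ with $f^j(0) = q$ that cover $B_{D^j}(q,R)$ and converge to some $f : \B^n \ra \Om$. Each $z \in B = B_\Om(q,R)$ is joined to $q$ by a chain of discs of length less than $R$. After a slight shrinking these discs are relatively compact in $\Om$, as is a small Euclidean ball about $z$. So a fixed neighbourhood of $z$ lies in $B_{D^j}(q,R)$ for large $j$. Thus a subsequence of $(f^j)^{-1}$ converges locally uniformly on $B$ to a mapping $g$. Since $g(q) = 0$, we have $g(B) \subset \B^n$, and so $f \circ g$ is the identity. Therefore $f$ covers $B$, it is an imbedding by (B), and $r_\Om(q) \ge R$.

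\medskip

\no \textbf{Step II:} $\liminf r_{D^j}(q) \ge r_\Om(q)$. Let $0 < R < R' < r_\Om(q)$ and let $f : \B^n \ra \Om$ be an imbedding with $f(0) = q$ that covers $B_\Om(q,R')$. Put $B = B_\Om(q,R)$ and $\theta = \tanh(R'-R)$. A disc in $\Om$ centred in $B$ maps $\theta\Delta$ into $f(\B^n)$, so $\theta F_{f(\B^n)} \le F_\Om$ over $B$. Paths from $q$ of $F_\Om$-length less than $R$ stay in $B$, and hence
\[
B \subset V := f(s\B^n), \qquad s = \tanh(R/\theta) < 1.
\]
The compact set $K = \ov V \subset \Om$ lies in $D^j$ for large $j$. A path from $q$ that leaves $V$ has $F_\Om$-length at least $R$ up to its first exit, and so $F_{D^j}$-length at least $tR$ by (\ref{metric}). Thus $B_{D^j}(q,tR) \subset V \subset D^j$, which gives $r_{D^j}(q) \ge tR$ for large $j$. Now let $t \ra 1$ and $R \ra r_\Om(q)$.
\end{proof}

\section{Behaviour of $h$ on strongly pseudoconvex domains}

\no Kobayashi balls are contained in the Carath\'eodory balls of the same centre and radius. Both assertions of theorem \ref{main}(i) therefore follow from:

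\begin{thm}\label{spc}
Let $D \subset \C^n$ be bounded and strongly pseudoconvex with $C^2$ boundary, and let $R > 0$. For every $p \in D$ close enough to $\pa D$, the ball $\{z \in D : c_D(p,z) < R\}$ is covered by an imbedding of $\B^n$ in $D$.
\end{thm}

\no We compose Pinchuk's scaling \cite{Pi} with the Cayley transform, and make the result global by the cut-off argument familiar from Graham \cite{Gr}. In contrast with the approach through the squeezing function, the global mapping need not be injective.

\medskip

\no \textbf{The local mapping:} Let $\rho$ be a $C^2$ defining function that is strictly plurisubharmonic near $\pa D$. For $p \in D$ near $\pa D$ put $\ep = -\rho(p)$ and
\[
L(z) = \sum_a \rho_{z_a}(p)(z_a - p_a) + \frac12 \sum_{a,b} \rho_{z_a z_b}(p)(z_a - p_a)(z_b - p_b).
\]
The Levi form at $p$ can be written as $|\ell v|^2 + \kappa |\pa\rho(p) v|^2$ with $\kappa > 0$ and $\ell : \C^n \ra \C^{n-1}$ linear. Here $\kappa$, the linear mapping $(\ell, \pa\rho(p))$ and its inverse are bounded independently of $p$. By Taylor's formula, uniformly in $p$,
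\begin{equation}\label{taylor}
\rho(z) = -\ep + 2\Re L(z) + |\ell(z-p)|^2 + \kappa |L(z)|^2 + o(|z-p|^2).
\end{equation}
So there are $c, r > 0$, independent of $p$, such that on $B(p,2r)$ the mapping $z \mapsto (\ell(z-p), L(z))$ is uniformly bi-Lipschitz and
\begin{equation}\label{support}
2\Re(\ep - L(z)) \ge \ep - \rho(z) + c|z-p|^2 .
\end{equation}
In the coordinates $w = (\ell(z-p)/\sqrt\ep, \, L(z)/\ep)$ define
\begin{equation}\label{psi}
\Psi(z) = \frac{w}{1-w_n} = -e + \frac{(\sqrt\ep \, \ell(z-p), \, \ep)}{\ep - L(z)} .
\end{equation}
This mapping is holomorphic and injective on $D \cap B(p,2r)$, and $\Psi(p) = 0$.

\begin{lem}\label{cayley}
As $\ep \ra 0$, we have $|\Psi| \le 1 + o(1)$ uniformly on $D \cap B(p,2r)$. For fixed $s < 1$ and small $\ep$, the image of this set contains $s\B^n$.
\end{lem}

\begin{proof}
Put $t = |z-p|$. By (\ref{taylor}) and (\ref{support}),
\[
|\Psi|^2 - 1 = \ep \, \frac{-\ep + 2\Re L + |\ell(z-p)|^2}{|\ep - L|^2} \le \frac{\ep \, t^2 \omega(t)}{(\ep + ct^2)^2} \le C \omega(t) \min\{1, \ep/t^2\},
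\]
where $\omega \ge 0$ is bounded and $\omega(t) \ra 0$ as $t \ra 0$. The right side tends to zero with $\ep$, uniformly in $t$. Next, the Cayley transform $w/(1-w_n)$ maps $\{2\Re w_n + |{}'w|^2 < 1\}$ biholomorphically onto $\B^n$. For small $\ep$, the points $w$ of a given compact subset of this domain correspond to points $z$ with $|z-p| = O(\sqrt\ep)$. At these points $\rho/\ep = -1 + 2\Re w_n + |{}'w|^2 + o(1) < 0$ by (\ref{taylor}).
\end{proof}

\no \textbf{The global mapping:} Fix $\eta \in (0, cr^2/2)$ so small that $D' = \{\rho < \eta\}$ is a bounded pseudoconvex neighbourhood of $\ov D$. Let $0 \le \chi \le 1$ be the translate of a fixed smooth function, equal to $1$ on $B(p,r)$ and supported in $B(p,2r)$. By (\ref{support}), $|\ep - L| \ge cr^2/4$ at the points of $D'$ with $r \le |z-p| < 2r$. Hence $(\Psi + e)\, \ov\pa\chi$, extended by zero, is a vector of smooth $\ov\pa$-closed forms on $D'$. By (\ref{psi}) it is $O(\sqrt\ep)$, and its last component is $O(\ep)$. Applying (C) to each component gives a solution of $\ov\pa u = (\Psi + e)\, \ov\pa\chi$ with
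\begin{equation}\label{u}
u = O(\sqrt\ep), \qquad u_n = O(\ep)
\end{equation}
on a fixed neighbourhood of $\ov D$. Then
\begin{equation}\label{phi}
\Phi = \chi \Psi - (1-\chi) e - u
\end{equation}
is holomorphic on $D$, with $|\Phi| \le 1 + o(1)$ and $\Phi(p) = o(1)$.

\medskip

\no \textit{Proof of Theorem \ref{spc}:} Fix $s \in (\tanh R, 1)$ and let $c_D(p,z) < R$. After division by a constant $1 + o(1)$, $\Phi$ maps $D$ into $\B^n$. The distance decreasing property gives $|\Phi(z)| \le \tanh R + o(1)$, uniformly in $z$. But $\Phi = -e + O(\sqrt\ep)$ outside $B(p,r)$, while $\Phi = \Psi + O(\sqrt\ep)$ inside it. For small $\ep$ it follows that $z \in B(p,r)$ and $|\Psi(z)| < s$. By lemma \ref{cayley}, $\xi \mapsto \Psi^{-1}(s\xi)$ is the required imbedding. \qed

\section{Behaviour of $h$ on pseudoconvex domains of finite type in $\C^2$}

\no This section proves theorem \ref{main}(ii), in the following form.

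\begin{thm}\label{two}
Let $D \subset \C^2$ be a bounded domain whose boundary is smooth and pseudoconvex near $p^0$ and of type $2m$ at $p^0$. Let $p^j \in D$ tend to $p^0$, and let $D^j$ be the scaled domains defined below. Every subsequence of $D^j$ has a further subsequence converging to a model $D_\infty$ as in theorem \ref{main}{\rm (ii)}. Along any such subsequence, $h_D(p^j) \ra h_{D_\infty}((0,-1))$.
\end{thm}

\no \textbf{The scaled domains:} We use Catlin's coordinates \cite{Ca}, as in \cite{MV}. Assume that $p^0 = 0$ and that $\rho = 2\Re z_2 + O(|z|^2)$ defines $D$ near $0$. Discarding finitely many $j$, choose positive $\ep_j \ra 0$ with $\zeta^j = p^j + (0,\ep_j) \in \pa D$. Consider the automorphisms
\[
\Theta_j(z) = \zeta^j + \Big( z_1, \ b_{j0} z_2 + \sum_{l=1}^{2m} b_{jl} z_1^l \Big)
\]
of $\C^2$, where $b_{j0} = 1/\rho_{z_2}(\zeta^j) \ra 1$, and $b_{j1}, b_{j2}, \ldots$ are chosen in turn to cancel the Taylor coefficients of $z_1, z_1^2, \ldots$ in $\rho \circ \Theta_j$. Then
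\[
\rho \circ \Theta_j = 2\Re z_2 + P_j(z_1) + E_j(z), \qquad P_j(z_1) = \sum_{k,l \ge 1, \ k+l \le 2m} a^j_{kl} \, z_1^k \ov z_1^{\,l},
\]
where $E_j = O(|z_1|^{2m+1} + |z_2||z|)$. As $j \ra \infty$ all these data converge, with all derivatives near $0$, to the corresponding data $\Theta_0, P_0, E_0$ at $p^0$. The type condition for the curve $t \mapsto \Theta_0(t,0)$ gives $P_0 \not\equiv 0$. So we may assume that $\max_{k,l} |a^j_{kl}| \ge c > 0$. Note also that the domains $G^j = \Theta_j^{-1}(D)$ lie in a fixed ball.

\medskip

For $\la > 0$ define $\tau = \tau_j(\la) > 0$ and a dilation $S_{j,\la}$ by
\[
\max_{k,l} |a^j_{kl}| \, \tau^{k+l} = \la, \qquad S_{j,\la}(z) = (\tau z_1, \la z_2).
\]
If $\la < c$, then $\tau < 1$ and $\tau^{2m} \le \la/c$. The scaled domains are $D^j = S_{j,\ep_j}^{-1}(G^j)$, and in them $p^j$ corresponds to $q^j = (0,-1/b_{j0}) \ra (0,-1)$. It will be important to dilate $G^j$ at scales other than $\ep_j$ as well.

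\begin{lem}\label{model}
Let $\la_j \ra 0$ along a subsequence and put $S_j = S_{j,\la_j}$. Along a further subsequence, $S_j^{-1}(G^j) \ra \{\sigma < 0\}$, where $\sigma = 2\Re z_2 + P(z_1)$ with $P$ as in theorem \ref{main}{\rm (ii)}. Every holomorphic mapping $g : \C \ra \{\sigma \le 0\}$ is constant.
\end{lem}

\begin{proof}
Write $\tau_j = \tau_j(\la_j)$. The largest coefficient of $P_j(\tau_j z_1)/\la_j$ has modulus $1$, so a subsequence tends to a polynomial $P \not\equiv 0$ with no harmonic terms. A derivative of $E_j \circ S_j/\la_j$ of order $\alpha$ in $z_1, \ov z_1$ and order $\beta$ in $z_2, \ov z_2$ carries the factor $\tau_j^\alpha \la_j^{\beta-1}$. This tends to zero if $\alpha + \beta = 2m+1$. It also does so if $\beta \ge 1$ and $\alpha + \beta \ge 2$, which covers all nonzero Taylor coefficients of $E_j$ of order at most $2m$. By Taylor's formula, $\rho \circ \Theta_j \circ S_j/\la_j \ra \sigma$ in $C^2$ on compact sets. The Levi condition passes to the limit and gives $P_{z_1 \ov z_1} \ge 0$.

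Finally, $\sigma \circ g$ is subharmonic and bounded above on $\C$, hence constant. Thus $P_{z_1 \ov z_1}(g_1) |g_1'|^2 \equiv 0$. As $P_{z_1 \ov z_1}$ is a nonzero polynomial, $g_1$ is constant by the open mapping theorem. Then $\Re g_2$ is constant, and so is $g_2$.
\end{proof}

\no \textbf{A Harnack inequality:} Consider the nowhere vanishing holomorphic mappings
\[
H_j(z) = \big( \ep_j, \ z_2, \ (a^j_{kl} \, z_1^{k+l})_{k,l} \big),
\]
where $(k,l)$ runs through the indices in $P_j$. They keep their form at every scale. Indeed, for $\la \ge \ep_j$ the polynomial mapping $H_{j,\la} = \la^{-1} H_j \circ S_{j,\la}$ has all its coefficients bounded by $1$. One of its components is $z_2$, and another is a positive power of $z_1$ with a coefficient of modulus $1$. Hence
\begin{equation}\label{proper}
|z| \le 1 + |H_{j,\la}(z)|, \qquad z \in \C^2 .
\end{equation}

\begin{lem}\label{harnack}
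There is a constant $A$ such that, for all $j$ and all discs $\phi$ in $G^j$,
\begin{equation}\label{H}
|H_j(\phi(t))| \le |H_j(\phi(0))| \exp(A \artanh |t|), \qquad t \in \Delta .
\end{equation}
\end{lem}

\begin{proof}
Let $A_j$ be the supremum of $|(H_j \circ \phi)'(0)| / |H_j(\phi(0))|$ over all discs $\phi$ in $G^j$. Since $|H_j| \le M$ on $G^j$ with $M$ independent of $j$, Cauchy's estimate gives $|(H_j \circ \phi)'(0)| \le M$. In particular $A_j \le M/\ep_j < \infty$. Composing $\phi$ with automorphisms of $\Delta$ shows that
\[
|(H_j \circ \phi)'(t)| \le \frac{A_j}{1-|t|^2} \, |H_j(\phi(t))| .
\]
Integration along radii gives (\ref{H}) with $A_j$ in place of $A$. It remains to show that the $A_j$ are bounded.

Suppose that $A_j \ra \infty$ along a subsequence. As in Brody's argument \cite{Br}, choose nearly extremal discs $\phi^j$ in $G^j$:
\[
|(H_j \circ \phi^j)'(0)| \ge A_j \la_j/2, \qquad \mbox{where } \la_j = |H_j(\phi^j(0))| .
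\]
Then $\ep_j \le \la_j \le 2M/A_j \ra 0$. Dilate at the scale $\la_j$, by setting
\[
g^j(t) = S_{j,\la_j}^{-1}\big( \phi^j(t/A_j) \big), \qquad |t| < A_j .
\]
The inequality already proved and the choice of $\phi^j$ become
\[
|H_{j,\la_j}(g^j(t))| \le \exp\big( A_j \artanh(|t|/A_j) \big), \qquad |(H_{j,\la_j} \circ g^j)'(0)| \ge 1/2 .
\]
The first bound tends to $\exp|t|$ locally uniformly. By (\ref{proper}), a subsequence of $g^j$ converges to a holomorphic mapping $g : \C \ra \C^2$. The second bound gives $g'(0) \ne 0$, because the $H_{j,\la_j}$ have bounded degrees and coefficients. But $g^j$ takes values in $S_{j,\la_j}^{-1}(G^j)$, so $g$ takes values in a set $\{\sigma \le 0\}$ as in lemma \ref{model}. Hence $g$ is constant, a contradiction.
\end{proof}

\no \textit{Proof of Theorem \ref{two}:} The first assertion is lemma \ref{model} with $\la_j = \ep_j$. If $\phi$ is a disc in $D^j$, then (\ref{proper}) and lemma \ref{harnack}, applied to $S_{j,\ep_j} \circ \phi$, give
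\[
|\phi(t)| \le 1 + |H_{j,\ep_j}(\phi(0))| \exp(A \artanh|t|).
\]
The $H_{j,\ep_j}$ are uniformly bounded on compact sets, so (N) holds. By proposition \ref{stab}, $h_D(p^j) = h_{D^j}(q^j) \ra h_{D_\infty}((0,-1))$. \qed

\begin{rem}\label{egg}
In \cite{MV} the number $\tau$ is defined by an arbitrary norm on polynomials. A change of norm alters $D_\infty$ only by a dilation in $z_1$, which fixes $(0,-1)$. The limit does depend on the subsequence. On $D = \{|z_1|^4 + |z_2|^2 < 1\}$ the disc $\{z_1 = 0\}$ is an orbit of the automorphism group, so $h_D$ is constant there, and this constant is positive by \cite{Fr}. On the other hand $h_D$ tends to zero at each strongly pseudoconvex boundary point, by the case $m = 1$ of theorem \ref{two}, and such points accumulate at $(0,1)$.
\end{rem}

\section{Behaviour of $h$ on convex domains of finite type}

\no Theorem \ref{main}(iii) is contained in the following:

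\begin{thm}\label{convex}
Let $D \subset \C^n$, $n \ge 2$, be a smoothly bounded convex domain of type $2m$ at $p^0 \in \pa D$, and let $p^j \in D$ tend to $p^0$. There are complex affine images $D^j$ of $D$, in which $p^j$ corresponds to $({}'0,-1)$, such that every subsequence of $D^j$ has a further subsequence converging to a model $D_\infty$ as in theorem \ref{main}{\rm (iii)}. Along any such subsequence, $h_D(p^j) \ra h_{D_\infty}(({}'0,-1))$.
\end{thm}

\no Condition (N) is well known for convex domains, see \cite{Ga, Zi}. Here is a proof by the classical coefficient estimate for mappings into a convex set.

\begin{lem}\label{coeff}
If the $D^j$ are convex, $D^j \ra \{\sigma < 0\}$ and $\{\sigma \le 0\}$ contains no complex line, then {\rm (N)} holds.
\end{lem}

\begin{proof}
Let $\phi(t) = \sum c_k t^k$ be a disc in $D^j$ with $c_0 \in K$. For $k \ge 1$, $|\mu| \le 1$ and $0 < s < 1$, the point
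\[
c_0 + \frac{\mu s^k}{2} \, c_k = \frac{1}{2\pi} \int_0^{2\pi} \phi(s e^{i\theta}) \big( 1 + \Re(\mu e^{-ik\theta}) \big) \, d\theta
\]
is an average of points of $D^j$. Thus $c_0 + \frac12 \Delta c_k \subset D^j$. If such coefficients $c_k$ were unbounded as $j \ra \infty$, a subsequence of these affine discs would converge to a complex line in $\{\sigma \le 0\}$. So for large $j$ all coefficients are bounded by one constant $M$, and $|\phi(t)| \le M/(1-|t|)$.
\end{proof}

\no The models were obtained by Gaussier \cite{Ga} from McNeal's extremal bases \cite{Mc}. We obtain them by maximising a determinant, in the manner of John's ellipsoid.

\medskip

\no \textit{Proof of Theorem \ref{convex}:} Let $\rho$ be twice the signed distance to $\pa D$. It is convex on $\C^n$ and smooth near $\pa D$. Let $\zeta^j \in \pa D$ be closest to $p^j$ and put $\ep_j = |p^j - \zeta^j|$. Choose a convergent sequence of unitary affine mappings $U_j$ with $U_j(0) = \zeta^j$ and $U_j({}'0,-\ep_j) = p^j$. Uniformly in $j$,
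\begin{equation}\label{cvx}
\rho \circ U_j = 2\Re z_n + P_j({}'z) + O(|{}'z|^{2m+1} + |z_n||z|),
\end{equation}
where $P_j$ is a polynomial with terms of degrees $2$ to $2m$. The $P_j$ converge, and by the type condition their limit vanishes identically on no complex line through $0$. So for large $j$ and all unit vectors $v$, the largest coefficient of the polynomial $t \mapsto P_j(tv)$ is bounded away from zero. By the equivalence of norms on polynomials of degree at most $2m$, there is a $c > 0$ with
\begin{equation}\label{lines}
\max_{|t| \le 1} |P_j(tv)| \ge c \min\{|v|,1\}^{2m}, \qquad v \in \C^{n-1}.
\end{equation}
Call a complex linear mapping $T$ of $\C^{n-1}$ admissible if $|P_j \circ T| \le \ep_j$ on $\B^{n-1}$. Small multiples of the identity are admissible. For large $j$, (\ref{lines}) shows that every admissible $T$ has $\|T\|^{2m} \le \ep_j/c$. Hence there is an admissible $T_j$ for which $|\det T_j|$ is largest, and it is invertible. Put
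\[
S_j(z) = (T_j({}'z), \ep_j z_n), \qquad D^j = (U_j \circ S_j)^{-1}(D).
\]
The polynomials $P_j \circ T_j/\ep_j$ are bounded by $1$ on $\B^{n-1}$. So every subsequence has a further subsequence along which they tend to a polynomial $Q$. By (\ref{cvx}), locally uniformly,
\[
\rho \circ U_j \circ S_j/\ep_j = 2\Re z_n + P_j \circ T_j/\ep_j + O(\|T_j\| + \ep_j) \ \ra \ \sigma = 2\Re z_n + Q({}'z).
\]
Thus $Q$ is convex and $D^j \ra D_\infty = \{\sigma < 0\}$. Since $Q$ has no constant or linear terms, $Q \ge 0$.

We claim that $Q$ is unbounded on every complex line. Otherwise, by convexity, $Q$ is invariant under translations along some complex line $\Lambda$ through $0$. Let $T$ be multiplication by $2^{n-1}$ on $\Lambda$ and by $1/2$ on $\Lambda^\perp$. Then $\det T = 2$, and for $v \in \B^{n-1}$,
\[
0 \le Q(Tv) = Q(v/2) \le Q(v)/2 \le 1/2 .
\]
So $T_j T$ is admissible for large $j$, which contradicts the choice of $T_j$.

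In particular $Q$ is non-degenerate. Moreover $\{\sigma \le 0\}$ contains no complex line. On such a line $\Re z_n \le 0$, so $z_n$ would be constant and $Q$ would be bounded. Lemma \ref{coeff} and proposition \ref{stab} now give $h_D(p^j) = h_{D^j}(({}'0,-1)) \ra h_{D_\infty}(({}'0,-1))$. \qed

\begin{rem}
Lemma \ref{coeff} and proposition \ref{stab} apply to every affine scaling that converges to a non-degenerate convex model. The conclusion therefore holds as well for the scaling of \cite{Ga}, which is the one used in \cite{MV}.
\end{rem}

\section{Uniform H\"older continuity of Kobayashi isometries}

\no As in \cite{MV}, convergence in the $C^2$ topology means that defining functions of $D_i^k$ tend to one of $D_i$ in $C^2$ on a neighbourhood of $\ov D_i$. A $C^1$-isometry is a $C^1$-diffeomorphism that preserves the infinitesimal metric, and hence the distance. Write $\delta$ for the Euclidean distance to the boundary of the domain in question. Uniform estimates of the following kind are proved in \cite{MV}, by adapting Forstneri\v{c}--Rosay \cite{FR}; see also Lewandowski \cite{Lw}. Here both lower bounds are read off from the mapping (\ref{phi}).

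\begin{lem}\label{est}
Fix $i$ and a compact set $K \subset D_i$. There is a constant $C$ such that, for $G = D_i^k$ with $k$ large and for all $p \in G$, $q \in K$ and $v \in \C^n$,
\[
\frac{|v|}{C\sqrt{\delta(p)}} \le F_G(p,v) \le \frac{|v|}{\delta(p)}, \qquad \Big| d_G(p,q) - \frac12 \log \frac{1}{\delta(p)} \Big| \le C .
\]
\end{lem}

\begin{proof}
The upper bound for $F_G$ comes from $B(p,\delta(p)) \subset G$. The other bounds are clear for $p$ in a fixed compact subset of $D_i$, so let $p$ be near $\pa G$. At each boundary point, $G$ has an inscribed tangent ball of a fixed radius, and the centres lie in a fixed compact subset of $D_i$. This gives the upper bound for $d_G$.

Replace each defining function $\rho$ by $\exp(N\rho) - 1$, with one large $N$, so that all are uniformly strictly plurisubharmonic near $\pa D_i$. Their second derivatives converge uniformly, so (\ref{taylor}) is uniform in $k$. The construction of section 4 thus applies to $G$ with $c$, $r$ and $D'$ independent of $k$, and $\ep$ is comparable to $\delta(p)$. Take $r$ so small that $B(p,2r)$ misses $K$. Since $u$ is holomorphic on a ball of fixed radius about $p$, (\ref{u}) gives
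\[
d\Phi(p)v = \big( \ell v/\sqrt\ep, \ \pa\rho(p)v/\ep \big) + O(\sqrt\ep \, |v|).
\]
As $\Phi$ is uniformly bounded, $|d\Phi(p)v| \le C F_G(p,v)$, and the lower bound for $F_G$ follows. Next, (\ref{support}) gives $2\Re L < \ep$ on $G \cap B(p,2r)$, which means that $|\Psi_n| < 1$. By (\ref{u}),
\[
|\Phi_n| < 1 + C\ep, \qquad \Phi_n(p) = O(\ep), \qquad \Phi_n(q) = -1 + O(\ep).
\]
The distance decreasing property of $\Phi_n/(1+C\ep) : G \ra \Delta$ gives the lower bound for $d_G$.
\end{proof}

\no \textit{Proof of Theorem \ref{iso}:} We conclude as in \cite{MV}. Let $f = f^{k_j}$ with $j$ large. The distance from $z$ to $p^1$ equals that from $f(z)$ to $f(p^1)$, so lemma \ref{est} gives $\delta(f(z)) \le C\delta(z)$. Its infinitesimal estimates then give
\[
|df(z)v| \le C \sqrt{\delta(f(z))} \, \frac{|v|}{\delta(z)} \le \frac{C'|v|}{\sqrt{\delta(z)}} .
\]
Let $p, q \in D_1^{k_j}$ and $t = |p-q|$. The targets are uniformly bounded, so we may assume that $t$ is smaller than a fixed constant. If $\delta(p) \ge 2t$, integrate along the segment $[p,q]$, on which $\delta \ge t$. Otherwise let $\nu$ be the inner unit normal at the boundary point closest to $p$, and integrate along the polygon with vertices $p$, $p + 4t\nu$, $q + 4t\nu$, $q$. For $0 \le s \le 4t$ both $\delta(p + s\nu)$ and $\delta(q + s\nu)$ are at least $s/2$, and so $\delta \ge t$ on the middle side. In either case $|f(p) - f(q)| \le C\sqrt t$. \qed

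\begin{thebibliography}{99}

\bibitem{BMV} G. P. Balakumar, P. Mahajan and K. Verma, \textit{Bounds for invariant distances on pseudoconvex Levi corank one domains and applications}, Ann. Fac. Sci. Toulouse Math. (6), \textbf{24}(2015), 281--388

\bibitem{Be1} F. Berteloot, \textit{Principe de Bloch et estimations de la m\'etrique de Kobayashi des domaines de $\C^2$}, J. Geom. Anal., \textbf{13}(2003), 29--37

\bibitem{Be2} F. Berteloot, \textit{Zalcman's renormalization lemma, Pinchuk's rescaling method, and Catlin's estimates revisited}, Rend. Circ. Mat. Palermo (2), \textbf{74}(2025), Paper No. 59; arXiv:2410.17633

\bibitem{BC} F. Berteloot and G. C{\oe}ur\'e, \textit{Domaines de $\C^2$, pseudoconvexes et de type fini ayant un groupe non compact d'automorphismes}, Ann. Inst. Fourier (Grenoble), \textbf{41}(1991), 77--86

\bibitem{Br} R. Brody, \textit{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc., \textbf{235}(1978), 213--219

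\bibitem{Ca} D. Catlin, \textit{Estimates of invariant metrics on pseudoconvex domains of dimension two}, Math. Z., \textbf{200}(1989), 429--466

\bibitem{DGZ} F. Deng, Q. Guan and L. Zhang, \textit{Properties of squeezing functions and global transformations of bounded domains}, Trans. Amer. Math. Soc., \textbf{368}(2016), 2679--2696

\bibitem{DFW} K. Diederich, J. E. Forn{\ae}ss and E. F. Wold, \textit{Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type}, J. Geom. Anal., \textbf{24}(2014), 2124--2134

\bibitem{FR} F. Forstneri\v{c} and J.-P. Rosay, \textit{Localization of the Kobayashi metric and the boundary continuity of proper holomorphic mappings}, Math. Ann., \textbf{279}(1987), 239--252

\bibitem{Fr} B. L. Fridman, \textit{Biholomorphic invariants of a hyperbolic manifold and some applications}, Trans. Amer. Math. Soc., \textbf{276}(1983), 685--698

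\bibitem{Ga} H. Gaussier, \textit{Characterization of convex domains with noncompact automorphism group}, Michigan Math. J., \textbf{44}(1997), 375--388

\bibitem{Gr} I. Graham, \textit{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\C^n$ with smooth boundary}, Trans. Amer. Math. Soc., \textbf{207}(1975), 219--240

\bibitem{He} G. Herbort, \textit{Estimation on invariant distances on pseudoconvex domains of finite type in dimension two}, Math. Z., \textbf{251}(2005), 673--703

\bibitem{Ho} L. H\"ormander, \textit{An introduction to complex analysis in several variables}, Third edition, North-Holland, Amsterdam, 1990

\bibitem{Le} L. Lempert, \textit{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France, \textbf{109}(1981), 427--474

\bibitem{Lw} A. Lewandowski, \textit{Peak functions and boundary behaviour of holomorphically invariant distances and metrics on strictly pseudoconvex domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), \textbf{21}(2020), 89--106

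\bibitem{Mc} J. D. McNeal, \textit{Estimates on the Bergman kernels of convex domains}, Adv. Math., \textbf{109}(1994), 108--139

\bibitem{MV} P. Mittal (Mahajan) and K. Verma, \textit{Some aspects of the Kobayashi and Carath\'eodory metrics on pseudoconvex domains}, J. Geom. Anal., \textbf{22}(2012), 491--560; arXiv:0910.5331

\bibitem{NV} N. Nikolov and K. Verma, \textit{On the squeezing function and Fridman invariants}, arXiv:1810.10739

\bibitem{Pi} S. I. Pinchuk, \textit{Holomorphic inequivalence of certain classes of domains in $\C^n$}, Math. USSR Sb., \textbf{39}(1981), 61--86

\bibitem{Ro} H. L. Royden, \textit{Remarks on the Kobayashi metric}, Lecture Notes in Math., \textbf{185}(1971), 125--137

\bibitem{Zi} A. M. Zimmer, \textit{Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann., \textbf{365}(2016), 1425--1498; arXiv:1405.2858

\end{thebibliography}
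\end{document}
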